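\documentclass[prl,a4paper,twocolumn,amsmath,amssymb]{revtex4}
\newcommand{\De}{\text{\textbf{\textsf{D}}}_{\epsilon}}
\newcommand{\doll}{\text{\textbf{\textsf{L}}}_{\epsilon}}
\newcommand{\Tw}{\text{\textbf{\textsf{T}}}_{w}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cE}{{\cal E}}
\newcommand{\tr}{\mathrm{tr}}

\begin{document}

\title{Planck-scale decays in decoherent quantum maps}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine how much coarse graining a chaotic quantum map needs in order to relax at a rate that does not vanish with $\hbar$. For nonlinear torus maps made of two positive shears, including the perturbed Arnold cat map, we prove that the spectral gap of the coarse-grained superoperator is of exact order $\min(1,\epsilon^2N^2)$, for every even dimension $N$ and every coarse graining $\epsilon$. The statement is false for the linear cat map.
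\end{abstract}

\maketitle

The effect of a weak environment on a chaotic quantum system has been approached from two sides. One line of work follows the state in time. It predicts that entropy is produced at the Lyapunov rate \cite{zurek}, and it has led to proofs that quantum and classical evolutions agree beyond the Ehrenfest time \cite{hrr,ghz}. This agreement requires in general a diffusion constant much larger than $\hbar^{4/3}$, that is, a noise of width $\epsilon\gg\hbar^{2/3}$ \cite{threshold}. The other line looks at the spectrum of the noisy propagator, which governs the final approach to equilibrium \cite{gss,nonn} and is used to extract classical decay rates from quantum maps \cite{otoc}. In this letter we show that a nonlinear chaotic map keeps a finite relaxation rate down to $\epsilon\sim\hbar$, the smallest scale at which this is possible.

Garc\'\i a-Mata, Saraceno and Spina \cite{gss} found numerically that the leading eigenvalues of a coarse-grained perturbed cat map follow the Ruelle-Pollicott resonances in a ``safe'' range of $\epsilon$. Below this range they return to the unit circle. The range widens with the dimension $N=1/2\pi\hbar$, but its extent was left open. Here we determine the distance from the leading eigenvalue to the unit circle, up to constant factors, in the whole $(N,\epsilon)$ plane. Unitarity is recovered if and only if $\epsilon N\to0$. As a consequence we obtain bounds for the linear entropy and the Loschmidt echo that hold for all initial states.

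We consider maps of the unit torus of the form
\begin{equation}\label{map}
p'=p+g_0(q),\qquad q'=q+g_1(p')\pmod 1 .
\end{equation}
Here $g_j=V_j'$, the function $V_j(x)-\alpha_jx^2/2$ is smooth and $1$-periodic for some positive integer $\alpha_j$, and $0<g_-\le g_j'\le g_+$. These maps preserve area and are Anosov. We take $N$ even and write $\ee(t)=e^{2\pi iNt}$. Positions and momenta lie on the grid $N^{-1}\mathbb Z/\mathbb Z$, with overlap $N^{-1/2}\ee(qp)$, and the quantum map is $U=\ee(-V_1(\hat p))\,\ee(V_0(\hat q))$.

The coarse graining is that of \cite{gss}. It acts on the phase space translations by
\begin{equation}\label{noise}
\De\hat T(\lambda,\mu)=e^{-\gamma[\sin^2(\pi\lambda/N)+\sin^2(\pi\mu/N)]}\,\hat T(\lambda,\mu),
\end{equation}
where $\gamma=\epsilon^2N^2/2\pi^2$. One step of the dynamics is $\doll\rho=\De(U\rho U^\dagger)$. Matrices carry the Hilbert-Schmidt norm, and $\|\cdot\|_\circ$ is the norm of a superoperator restricted to traceless matrices. We call $\lambda_1$ an eigenvalue of largest modulus of $\doll$ on that subspace.

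Before stating the result we recall what is known. The outer spectrum of the noisy classical map tends to the resonances as $\epsilon\to0$ \cite{blank}. Nonnenmacher \cite{nonn} proved that the quantum spectrum tends to the classical one at fixed $\epsilon$, and hence also when $\epsilon$ decreases slowly enough with $N$. Fannjiang, Nonnenmacher and Wo\l owski \cite{fnw} showed that the relaxation time of a quantized Anosov map is logarithmic when $\epsilon>\hbar^{1/E}$, with an exponent $E>1$ that depends on the map. They reached $\epsilon\ge C\hbar$ only for linear maps. For nonlinear maps these arguments need the noise to act before the classical description fails. We know of no earlier lower bound on the gap that is uniform in $N$ at $\epsilon\sim\hbar$.

Our result is the following. {\em Suppose that the map (\ref{map}) is not smoothly conjugate to a linear automorphism. Then there are $c,K>0$, depending only on the map, such that for all even $N$ and all $\epsilon>0$}
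\begin{gather}
\|\doll^n\|_\circ\le e^{-c\min(1,\gamma)\,n}\qquad(n\ge K\ln N),\label{main}\\
c\min(1,\gamma)\le 1-|\lambda_1|\le\min(1,2\gamma).\label{gap}
\end{gather}
The lower bound in (\ref{gap}) follows from (\ref{main}) after decreasing $c$. The upper bound holds because (\ref{noise}) gives $\|\doll\rho\|\ge e^{-2\gamma}\|\rho\|$. The result covers the perturbed cat map of \cite{gss},
\begin{equation}\label{pcat}
g_{0}=x-2\pi k\sin2\pi x,\qquad g_1=x+2\pi k\sin2\pi x,
\end{equation}
for $0<|k|<1/4\pi^2$. Its derivative at the origin has trace $3-16\pi^4k^2\neq3$, so it is not smoothly conjugate to its linear part.

Some nonlinearity is necessary, because of the well-known short periods of linear maps \cite{short,nonn}. At $k=0$ the map permutes the translations up to phases. Up to signs, the labels along one orbit are pairs of consecutive Fibonacci numbers $F_j$. Take $N=F_m$ with $m$ a multiple of $6$. The orbit closes after $m$ steps, and $\sum_{|j|<m}\sin^2(\pi F_j/N)\le2\pi^2$. Hence $|\lambda_1|\ge e^{-2\pi^2\gamma/m}$, and at fixed $\gamma$ the gap is $O(1/\ln N)$.

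To prove (\ref{main}) we write the density matrix as a sum over pairs of classical orbits. Pairs that separate often are damped by the noise, and pairs that stay together for long are mixed by the classical map. The remaining pairs separate only occasionally. They produce the slow mode just described, and we show that for a nonlinear map they cancel by interference.

Several tools are borrowed. The splitting into words comes from \cite{words} and the long-time WKB expansion from \cite{nz}. The cancellation is in the spirit of Dolgopyat \cite{dolg}, and we measure it by an additive energy, as in \cite{dz}. Nonlinearity enters through a finite-time form of the Anosov cocycle \cite{hk}. Leclerc \cite{leclerc}, building on \cite{tz}, derived from the same obstruction a classical non-concentration estimate close to our (\ref{nc}). Below, $c$ and $C$ are positive constants that depend only on the map and may change from line to line, and $\asymp$ means equality up to such factors.

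We begin with the classical estimates, counting time in half steps. Let $g_j,V_j,\alpha_j$ depend on the parity of $j$ and put $\sigma_j=(-1)^j$. On the plane, and with arbitrary real kicks $\nu_j$ added, the map reads
\begin{equation}\label{rec}
x_{j+1}=x_{j-1}+g_j(x_j)+\nu_j .
\end{equation}
The phase point at time $j$ is $(x_{j-1},x_j)$. The estimates that follow are uniform in the kicks. They also hold with time reversed, since $(-1)^jx_{-j}$ obeys a recurrence of the same type.

For coefficients $b_l\asymp1$, let $H$ be the tridiagonal matrix $(Hd)_l=d_{l-1}+b_ld_l-d_{l+1}$ on the sites $i<l<j$. Put $J_{ij}=\det H$ and $G=H^{-1}$. Normally $b_l=g_l'(x_l)$. The difference of two orbits obeys the linear equation in which the $b_l$ are divided differences. With $J_{ii}=0$ and $J_{i,i+1}=1$ we have $J_{i,j+1}=b_jJ_{ij}+J_{i,j-1}$ and $J_{ij}=b_lJ_{il}J_{lj}+J_{i,l-1}J_{lj}+J_{il}J_{l+1,j}$. Hence there are $1<\Lambda<\Lambda_+$ such that, for $i<l\le m<j$,
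\begin{equation}\label{green}
\begin{gathered}
c\Lambda^{j-i}\le J_{ij}\le\Lambda_+^{j-i},\qquad J_{ij}\asymp J_{il}J_{lj},\\
|G_{lm}|=|G_{ml}|=J_{il}J_{mj}/J_{ij}\le C\Lambda^{l-m}.
\end{gathered}
\end{equation}
Any end values $x_i,x_j$ determine a unique orbit, and the homogeneous linear equation has the solution
\begin{equation}\label{hom}
d_l=\left[(-1)^{l-i}J_{lj}\,d_i+J_{il}\,d_j\right]/J_{ij}.
\end{equation}
The ratios $R_l=J_{i,l+1}/J_{il}\asymp1$ satisfy $R_l=b_l+1/R_{l-1}$. Therefore
\begin{equation}\label{local}
\ln J_{ij}=\sum_{i<l<j}\ln R_l,\qquad
\left|\frac{\partial R_l}{\partial b_m}\right|=\frac{J_{im}^2}{J_{il}^2}\quad(m\le l).
\end{equation}
In particular $|\ln J_{ij}(x)-\ln J_{ij}(y)|\le C\sum_l|x_l-y_l|$. We refer to this as bounded distortion.

Call a curve $x_{j-1}=P(x_j)$ {\em admissible\/} if it is the image at time $j$ of a line $x_i=$ const, for some $i<j$ and some kicks. This class is invariant under lattice translations, and $0\le P'\le C$. Along such a curve, for $i<l\le j$ and $r\ge1$,
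\begin{equation}\label{deriv}
\left|\frac{d^rx_l}{dx_j^r}\right|\le C_r\Lambda^{l-j},\qquad
\left|\frac{d^r}{dx_j^r}\ln\frac{dx_l}{dx_j}\right|\le C_r .
\end{equation}
The first bound follows by induction from (\ref{green}) and (\ref{hom}), since for $r\ge2$ the derivative solves the linear equation with a source $O(\Lambda^{2(l-j)})$. The second follows from $dx_l/dx_j=J_{il}/J_{ij}$ and $\partial\ln J_{ij}/\partial b_l=G_{ll}$.

We shall need to compare two such curves. Fix times $t<n$ and an admissible $P$ at time $t$ with $P(0)$ bounded. Let $x_l$ be the orbit that starts on $P$ and ends at $x_n=x$. Let $x^*_l$ be the orbit with $x^*_{t-1}=0$ and the same end point. Define
\begin{equation}\label{us}
u(x)=x_t^*,\qquad s(x)=(x_{n-1}-x^*_{n-1})/u'(x).
\end{equation}
{\em For $u$ in a bounded interval, $\ln(dx_t/du)$ and $s$ are bounded and $\theta$-H\"older in $u$, for some $0<\theta<1$, uniformly in $n$ and $P$.}

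Indeed, at time $t$ the curve $x_n=x$ is decreasing with bounded slope and passes through $(0,u)$. It therefore meets the nondecreasing curve $P$ at a bounded point, and $|x_l-x_l^*|\le C\Lambda^{t-l}$. Now $\ln(dx_t/du)=\sum_l\ln(R_l^*/R_l)$. By (\ref{local}) the term $l$ is $O(\Lambda^{t-l})$, and its $u$ derivative is $O(\Lambda_+^{l-t})$. This gives the H\"older bound. By (\ref{hom}), $s=\pm\int_0^{x_{t-1}}(dx_t/du)_{P\equiv\xi}\,d\xi$, so $s$ inherits it.

Exponential mixing with arbitrary kicks follows by the usual coupling argument \cite{coupling}. If $f_m$ is the evolution over $m$ half steps, then
\begin{equation}\label{mix}
\left|\int\!\phi\;\psi\circ f_m-\!\int\!\phi\!\int\!\psi\right|\le Ce^{-cm}\|\phi\|_{C^1}\|\psi\|_{C^1}.
\end{equation}
To see this, consider probability densities on admissible curves at time $j$, over intervals of length between $L$ and $2L$, whose logarithms have H\"older constant at most $L'$. Let $o_j$ be the oscillation, over these measures, of the mean of $\psi$ at time $m$. For $L$ large, any two of them can be translated so as to cover the range $0\le u\le1$. Both then dominate a fixed small multiple of a smooth bump measure in $u$. Points with equal $u$ end up $O(\Lambda^{j-m})$ apart. For $L'$ large, (\ref{deriv}) shows that the remainders are again mixtures of measures of the same kind after a fixed number $m_1$ of steps. Thus $o_j\le(1-c)o_{j+m_1}+C\Lambda^{j-m}\|\psi\|_{C^1}$. Both $1$ and $\phi+C\|\phi\|_{C^1}$, for real $\phi$, are multiples of mixtures of such measures, and (\ref{mix}) follows.

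The last classical ingredient measures nonlinearity. Regard $J_{ij}$ as a function of $z=x_i$ and $\zeta=x_j$, and set
\begin{equation}\label{cocycle}
\cA_{ij}=\sigma_iJ_{ij}\,\partial_z\partial_\zeta\ln J_{ij}.
\end{equation}
We have $H\partial_z\partial_\zeta x=-g''\partial_zx\,\partial_\zeta x$, and (\ref{hom}) gives $J_{ij}\partial_zx_l\,\partial_\zeta x_l=\sigma_i\sigma_lG_{ll}$. Hence
\begin{multline}\label{explicit}
\cA_{ij}=\sum_l\sigma_lG_{ll}^2\,g_l'''\\
-\sum_{l,m}\sigma_lg_l''g_m''G_{ll}G_{ml}\Big(G_{mm}+G_{lm}\frac{J_{im}}{J_{il}}\Big).
\end{multline}
The term $(l,m)$ is $O(\Lambda^{-|l-m|})$. Apart from derivatives of $g$, it is built from powers of $G_{ll}$, $G_{mm}$ and $J_{im}/J_{il}$. By (\ref{local}), the logarithms of these factors have derivative $O(\Lambda^{-r})$ in a coefficient at distance $r$ from the interval between $l$ and $m$. Cutting the orbit at a site amounts to a bounded change of the neighboring coefficients. Summing over $l,m$ we find
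\begin{equation}\label{add}
\begin{gathered}
\cA_{ij}=\cA_{il}+\cA_{lj}+O(1),\qquad |\cA_{ij}|\le C(j-i),\\
|\cA_{ij}(x)-\cA_{ij}(y)|\le C\textstyle\sum_l|x_l-y_l|.
\end{gathered}
\end{equation}

{\em Under our hypothesis, $\cA$ is unbounded on the orbit segments of the map without kicks.} For the map (\ref{pcat}) this is immediate, since at the fixed point (\ref{explicit}) equals $(2\pi)^4k\sum_lG_{ll}^2$.

In general, consider the slope $\kappa=\partial_zx_{i+1}$ as a function of $(x_i,x_{i+1})$. Since $\partial_\zeta x_{i+1}=1/J_{ij}$, we have $\partial\kappa/\partial x_{i+1}=-\partial_z\ln J_{ij}$ and $\partial^2\kappa/\partial x_{i+1}^2=-\sigma_i\cA_{ij}$. The first two derivatives of $\kappa$ and $\ln J_{ij}$ along $\partial_z=\partial_{x_i}+\kappa\partial_{x_{i+1}}$ are bounded, by the time reverse of (\ref{deriv}). A bound on $\cA$ therefore bounds the whole Hessian of $\kappa$. As $j\to\infty$, $\kappa$ tends to the slope of the stable direction, which is then of class $C^{1,1}$. By time reversal the same holds for the unstable direction. But a smooth area preserving Anosov map of the two-torus with $C^{1,1}$ splitting is smoothly conjugate to a linear automorphism \cite{hk,ghys}.

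We now turn to the quantum problem. It suffices to find $K$ and $\gamma_0\ge1$ such that, for large $N$,
\begin{equation}\label{goal}
\|\doll^{\lceil K\ln N\rceil}\|_\circ\le N^{-c}\qquad\text{for all }\gamma\ge\gamma_0 .
\end{equation}
Indeed, put $\gamma=\gamma_0\sin\xi$ with $0\le\mathrm{Re}\,\xi\le\pi/2$. The superoperator is analytic in $\xi$, and its norm is at most $1$ because $\mathrm{Re}\,\gamma\ge0$. On the right edge of the strip $\gamma$ is real and at least $\gamma_0$. The three lines theorem then gives the bound $N^{-(2c/\pi)\gamma/\gamma_0}$ for $0\le\gamma\le\gamma_0$, and (\ref{main}) follows by taking powers. The trivial estimate $\|\doll\|_\circ\le e^{-\gamma\sin^2(\pi/N)}$ takes care of bounded $N$. It also proves (\ref{goal}) when $\epsilon$ exceeds any fixed $\epsilon_0$, so we may assume $\epsilon\le\epsilon_0$.

The operator $\De$ is a product of two commuting dephasings. They multiply the elements $\rho(x,y)$ by $e^{-\gamma\sin^2\pi(x-y)}$ in the position and in the momentum basis, and each commutes with one of the shears. Up to contractions at both ends, a power of $\doll$ is thus a product of half steps. Each half step is a dephasing followed by conjugation with
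\begin{equation}\label{half}
U_j(x',x)=N^{-1/2}\,\ee\big(\sigma_j[V_j(x)+\nu_jx-xx']\big)
\end{equation}
at $\nu_j=0$. The dephasing is in turn an average over independent kicks. Here $N\nu_j$ is the difference of two independent Poisson variables of mean $\gamma/4$, so that $\nu_j$ has variance $\epsilon^2/4\pi^2$. From now on $n=O(\ln N)$ counts half steps.

Let $\delta=1/[10(1+g_+)]$. Choose smooth functions $\chi_0,\chi_1\ge0$, supported in $[-2\delta,2\delta]$ and $[\delta,1-\delta]$, whose periodizations add up to $1$. For a word $w\in\{0,1\}^n$ and given kicks, let $\Tw$ be the evolution (\ref{half}) in which $\rho(x,y)$ is multiplied by the periodized $\chi_{w_j}(x-y)$ at each time $j=1,\dots,n$. All the factors are contractions that preserve the traceless subspace. The full evolution is the average of $\sum_w\Tw$ over the kicks.

We call a time {\em marked\/} if $w_j=1$. We call a kick {\em large\/} if $|\nu_j|>\delta_0$, where $\delta_0$ depends only on the map and is fixed at the end of the proof. Let $h=\lceil\eta\ln N\rceil$. We shall prove two statements for large $N$.

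(A) {\em There is $K_1$ such that $\|\Tw\|_\circ\le N^{-c}$, for any kicks, if $w$ contains $K_1\ln N$ consecutive zeros.}

(B) {\em If $K$ is large and then $\eta$ is small, $\|\Tw\|\le1/N$ whenever $w$ has no such run, at most $h$ times are marked and at most $h$ kicks are large.}

Together they imply (\ref{goal}). There are $N^{o(1)}$ words with at most $h$ marks, where $o(1)$ tends to zero with $\eta$, and we fix $\eta$ so that this loss is harmless. More than $h$ large kicks occur with probability at most $2^n(C\epsilon_0^2)^h$, which is below $1/N$ for small $\epsilon_0$. After averaging, the words with more than $h$ marks contribute at most $2^ne^{-\gamma h\sin^2\pi\delta}$, which is below $1/N$ for large $\gamma_0$.

To prove (A) we use at time $j$ the orthonormal basis $E_{l,k}(x,y)=N^{-1/2}\delta_{x-y,k/N}\,e^{2\pi i\sigma_jlx}$, with labels modulo $N$. A half step acts as
\[
E_{l,k}\mapsto\sum_{m\in\mathbb Z}f_k(m)\,e^{2\pi i\sigma_jk(l+m)/N}E_{k,l+m},
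\]
where $f_k(m)$ is the coefficient of $e^{2\pi i\sigma_jmx}$ in the function $\ee(\sigma_j[V_j(x)-V_j(x-k/N)+\nu_jk/N])$.

Fix a small $\varsigma>0$. By repeated integration by parts, we may discard all $m$ farther than $N^\varsigma$ from $k[g_-/2,2g_+]$, with an error $O(N^{-2})$ in norm. In a run of zeros the successive labels satisfy $|k_j|\le2\delta N$, so they do not wrap around. They obey $k_{j+1}=k_{j-1}+b_jk_j+O(N^\varsigma)$ with $b_j\asymp1$. By (\ref{green}) and (\ref{hom}), $|k_j|\le CN^\varsigma$ at distance $C\ln N$ from both ends of the run. We may therefore project on labels of this size at two times in the middle of the run, separated by $m'=\lfloor\varsigma'\ln N\rfloor$ steps.

Now identify $E_{l,k}$ with the function $e^{2\pi i\sigma_j(lx_j-kx_{j-1})}$. The half step, including $\chi_0$, differs from classical transport by $N^{-1}(1+|k|+|l|)^C$. Derivatives of transported functions grow at most like $e^{Cm'}$. By (\ref{mix}), the evolution between the two projections has norm at most $CN^{C\varsigma}(e^{-cm'}+e^{Cm'}/N)$ on traceless matrices. Taking first $\varsigma'$ and then $\varsigma$ small proves (A).

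For (B) we use WKB states. An {\em atom\/} at time $j$ is a matrix
\begin{equation}\label{atom}
\rho(x,y)=\frac1N\sum_{X\equiv x,\,Y\equiv y}a(X,Y)\,\ee\big(\sigma_j[W(X)-\tilde W(Y)]\big).
\end{equation}
The congruences are modulo $1$, the amplitude $a$ is smooth with compact support, and $P=W'$ and $\tilde P=\tilde W'$ are admissible. Let $|a|_r$ be the sum of the $C^r$ norms of $a$ over the unit lattice squares, so that $\|\rho\|\le|a|_0$. A lattice translation of either curve, such as $W\to W(X+v)-mX$ with the amplitude shifted accordingly, does not change $\rho$. After a partition of unity we may thus assume that $a$ is supported in $[-1,1]^2$ and that $|P(0)|,|\tilde P(0)|\le1$.

By Poisson summation, a half step can be computed on the line, with the sum over $x$ replaced by an integral. Stationary phase (\cite{horm}, Theorems 7.7.1 and 7.7.5) turns $W$ into the Legendre transform of $W+V_j+\nu_jx$, so the curve moves by (\ref{rec}). We expand the periodized cutoff into translates of $\chi_{w_{j+1}}$ and shift $y$ by the corresponding integer $\omega_j$. The second curve then moves with kick $\nu_j+\omega_j$. In terms of the new curves, the new amplitude is
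\[
\chi_{w_{j+1}}(x-y)\sqrt{P'\tilde P'}\,\Big[\Big(1+\frac{Q_1}N+\frac{Q_2}{N^2}\Big)a\Big]\big(P(x),\tilde P(y)\big).
\]
Here $Q_r$ is a differential operator of order $2r$ whose coefficients have uniformly bounded derivatives. For each unit square, the remainder decays like the inverse cube of the distance from its image. It is therefore $O(N^{-3}|a|_8)$ in norm after periodization.

The jumps $\omega_j$ are bounded. For $j\ge2$ they vanish unless one of $j-1,j,j+1$ is marked. So there are at most $C^h$ sequences $\omega$, and by (\ref{green}) every contributing pair of orbits has
\begin{equation}\label{close}
\textstyle\sum_l|x_l-y_l|\le Ch .
\end{equation}

For fixed $\omega$, the leading order transport from time $i$ to time $j$ is
\begin{equation}\label{lead}
a\mapsto a(x_i,y_i)\Big(\frac{dx_i}{dx_j}\frac{dy_i}{dy_j}\Big)^{1/2}\prod_{i<l\le j}\chi_{w_l}(x_l-y_l).
\end{equation}
It is bounded in every norm $|\cdot|_r$, uniformly in $j-i$. Indeed, derivatives are controlled by (\ref{deriv}), and the square root is at most $dx_i/dx_j+dy_i/dy_j$. The result is supported in $|x-y|\le1$, so the sum of this bound over the squares that meet the image of one square is $O(1)$.

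We keep the terms of total order at most $N^{-2}$. The evolved atom becomes $\sum_\omega(\rho_\omega+\rho'_\omega)$, with an error $O(C^hn^3N^{-3}|a|_{12})$. Here $\rho_\omega$ is given by (\ref{lead}), and the amplitude of the atom $\rho'_\omega$ has $|\cdot|_r\le C_rn^2N^{-1}|a|_{r+4}$.

The central claim is the following. {\em There are $K_2$ and $0<c_1<1$ with this property, for $\eta$ small and at most $h$ marks and $h$ large kicks. If some time $t$ with $t,\,n-t\ge K_2\ln N$ is marked, then $\rho_\omega$ equals an atom whose amplitude $B$ satisfies}
\begin{equation}\label{key}
|B|_r\le C_rN^{-c_1}|a|_{2r+2}.
\end{equation}

This implies (B). We choose $K$ so that the word contains $\lceil3/c_1\rceil$ blocks of length at least $(2K_2+K_1+1)\ln N$. Each block has a marked time in its middle part. We start from one of the $N^2$ operators $|p\rangle\langle p'|$, which are atoms with a fixed amplitude, and apply (\ref{key}) block by block. Only finitely many derivatives are used. For small $\eta$ the final norm is at most $N^{-2}$. These operators form an orthonormal basis, so $\|\Tw\|\le1/N$.

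To prove (\ref{key}), cut the amplitude at time $t$ by a smooth partition of unity in $x$, into pieces $a^v_t$ centered at the integers $v$. Move each piece to a bounded region by a lattice translation, the same for both curves. Since $\ee(V_j(x+v))=\ee(V_j(x)+\alpha_jvx)$ and $N\nu_j\in\mathbb Z$, its later evolution changes only by lattice translations. Hence $\rho_\omega$ is a sum of atoms $(a^v,W^v,\tilde W^v)$ with $\sum_v|a^v|_r\le C_r|a|_r$.

Let $W^*,\tilde W^*$ be the phases at time $n$ that come from the lines $x_{t-1}=0$ and $y_{t-1}=0$. Put $\Psi^v=W^v-W^*$ and $\tilde\Psi^v=\tilde W^v-\tilde W^*$. Then $\rho_\omega$ is a single atom with phases $W^*,\tilde W^*$ and amplitude
\[
B=\sum_va^v\,\ee\big(\sigma_n[\Psi^v(x)-\tilde\Psi^v(y)]\big).
\]
We take $K_2$ so large that $\Lambda^{-K_2\ln N}\le N^{-2}$. Near the support, $d\Psi^v/dx=O(N^{-2})$ and the higher derivatives are bounded. By interpolation they are all $O(1/N)$, and the same holds for $\tilde\Psi^v$. Thus $|B|_r\le C_r|a|_r$. The Gagliardo-Nirenberg inequality on each square gives $|B|_r^2\le C_r\|B\|_{L^1}|B|_{2r+2}$. It remains to show that
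\begin{equation}\label{L1}
\|B\|_{L^1}\le CN^{-c}\qquad\text{when }|a|_1=1 .
\end{equation}

We integrate along each line $x-y=$ const, with $|x-y|\le1$, using the variables $u(x)$ and $\tilde u(y)$ of (\ref{us}). They trace an increasing curve, which stays bounded on the support of $B$. Put $\Omega=N^{\theta/4}$ and divide this curve into arcs on which $u+\tilde u$ grows by $\Omega/N$. Fix an arc and a base point on it.

By (\ref{us}) we have $d\Psi^v/du=s$, computed for the piece $v$. Let $\mathbf s_v=(s_v,\tilde s_v)$ be the values at the base point. By the H\"older bound, $N\Psi^v=\text{const}+Ns_vu+O(N^{-\theta/2})$ on the arc, and similarly for $\tilde\Psi^v$.

The amplitude $a^v$ is the product of $\sqrt{u'\tilde u'}$, a function of $(u,\tilde u)$ with H\"older norm $O(|a_t^v|_1)$, and the cutoffs at times $l>t$. We freeze the H\"older function at the base point, together with the cutoffs for which $\Lambda_+^{l-t}\le N^{1/2}$. We evaluate the other cutoffs on the orbits $x^*,y^*$, which do not depend on $v$. Both replacements cost $O(N^{-c}|a_t^v|_1)$. Hence $|B|\,dx\le(|\Sigma|+CN^{-c})\,d(u+\tilde u)$ on the arc, where
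\begin{equation}\label{sum}
\Sigma=\sum_v\beta_v\,\ee\big(\sigma_n[s_vu-\tilde s_v\tilde u]\big).
\end{equation}
Each $|\beta_v|$ is at most $C$ times the modulus of $a_t^v$ on the pair of orbits ending at the base point. We discard the $v$ with $\beta_v=0$. We must show that the mean of $|\Sigma|$ over the arc is $O(N^{-c})$.

Keep $x_n,y_n$ at the base point. Let $x(s)$ be the orbit with $x_{n-1}=x^*_{n-1}+su'$, continued back to time $0$, and define $y(\tilde s)$ likewise. Then $|dx_l/ds|=u'J_{ln}$, which is $\asymp J_{lt}$ for $l<t$ in the bounded region that concerns us. The pair $x(s_v),y(\tilde s_v)$ lies in the support of all the cutoffs up to time $t$.

The weights are evenly spread:
\begin{equation}\label{frost}
\sum_{s_v\in I}|\beta_v|\le C^h|I|\qquad\text{for intervals with }|I|\ge1/N .
\end{equation}
Indeed, (\ref{close}), (\ref{lead}) and bounded distortion give $|\beta_v|\le C^h/J_{0t}$. The number $1/J_{0t}=O(N^{-2})$ is comparable to the length of the $s$ interval around $s_v$ on which $x_0$ varies by $1$. These intervals have bounded overlap. The reason is that the pieces were moved by distinct lattice vectors, so the points $(x_0,x_1)(s_v)$ lie within a bounded distance of distinct points of a shifted lattice, while $|dx_1/dx_0|\le C$ along the family.

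Let $\ell_0=\lfloor\ln\Omega/\ln\Lambda_+\rfloor$. List the marked times in $(t-\ell_0,t]$ as $t=t_0>\dots>t_{M-1}$, and put $t_M=t-\ell_0$. For each $v$, let $r_\mu$ be the largest power of $2$ not exceeding $c_0\min_{t_\mu\le l\le t}|ds/dx_l|$ at $s_v$, where $c_0$ is a small constant. Define $\tilde r_\mu$ likewise. These sequences are nonincreasing, they lie between $c/\Omega$ and $C$, and $r_\mu\asymp|ds/dx_{t_\mu}|$. As $M\le h$, they take only $N^{o(1)}$ values. By the triangle inequality we may restrict (\ref{sum}) to one class of indices with the same two sequences.

In the variables $N(u,\tilde u)$ the arc is monotone with length $\asymp\Omega$, and $\Sigma$ has bounded frequencies. Multiply $\Sigma$ by a Schwartz function of width $\Omega$ that is at least $1$ on the arc and has frequencies below $1/(4\Omega)$. The fourth power of the modulus of the product is bounded by its local averages. Its integral on the arc is therefore bounded by its integral on the plane. Expanding the latter, we get
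\begin{equation}\label{L4}
\langle|\Sigma|^4\rangle_{\rm arc}\le C\Omega{\sum}'|\beta_{v_1}\beta_{v_2}\beta_{v_3}\beta_{v_4}|,
\end{equation}
where the sum is over $|\mathbf s_{v_1}+\mathbf s_{v_2}-\mathbf s_{v_3}-\mathbf s_{v_4}|\le1/\Omega$.

For $Z\subset\mathbb Z^2$, let the additive energy $\cE(Z)$ be the number of solutions of $z_1+z_2=z_3+z_4$ in $Z$. By H\"older's inequality for Fourier series, $z_1+z_2-z_3-z_4$ takes any given value at most $\prod_k\cE(Y_k)^{1/4}$ times when $z_k\in Y_k$.

Let $Z_\mu$ label the rectangles of the $r_\mu\times\tilde r_\mu$ grid that contain a point $\mathbf s_v$. In (\ref{L4}), three of the points confine the fourth to a disc of radius $1/\Omega$. So (\ref{frost}) gives
\begin{equation}\label{L4b}
\langle|\Sigma|^4\rangle_{\rm arc}\le C^h\,r_M^3\,\cE(Z_M).
\end{equation}
The grids are nested and $Z_0$ has bounded size. An exact relation among four rectangles gives a relation among their parents, with an error at most $1$ in each coordinate. Hence $\cE(Z_{\mu+1})\le9\,\cE(Z_\mu)\max_D\cE(Y_D)$, where $Y_D\subset Z_{\mu+1}$ labels the children of the rectangle $D$. We claim that
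\begin{equation}\label{step}
\cE(Y_D)\le C^{1+h'}\varrho^{-3}e^{-c\ell},
\end{equation}
where $\varrho=r_{\mu+1}/r_\mu$, $\ell=t_\mu-t_{\mu+1}$, and $h'$ counts the large kicks between these two times. Multiplying over $\mu$ bounds (\ref{L4b}) by $C^he^{-c\ell_0}$. For small $\eta$ this gives (\ref{L1}).

We have thus reduced everything to one stretch of time in which the two orbits are close and at whose end they separate. Inequality (\ref{step}) is trivial for bounded $\ell$, so let $\ell$ be large. Put $i=t_{\mu+1}+1$ and $j=t_\mu-1$. Both families obey the same recurrence at the sites $i<l<j$.

Define $\tilde s=\Phi(s)$ by the matching condition $y_i=x_i$. By (\ref{green}), the difference $d=y-x$ of matched orbits is bounded on $[i,n]$. By (\ref{hom}) and bounded distortion,
\begin{equation}\label{match}
|d_l|\le C/J_{lj}\quad(i\le l<j),\qquad |dy_j/dx_j|\asymp1 .
\end{equation}
Fix a point $\mathbf s_v\in D$ and let $I$ be the interval $|s-s_v|\le r_\mu$. On $I$ the values of $x_{t_\mu}$ and of the matched $y_{t_\mu}$ are within $O(c_0+\Lambda^{-\ell})$ of their values at $\mathbf s_v$. Since $t_\mu$ is marked, $d_{t_\mu}$ stays at least $\delta/2$ away from the integers if $c_0$ is small. The recurrence and $|d_{j-1}|\le C|d_j|$ then give
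\begin{equation}\label{sep}
|d_j|\asymp1\qquad\text{on } I.
\end{equation}

Measure $s$ and $\tilde s$ in units of $r_\mu$ and $\tilde r_\mu$. Then $|dx_j/ds|\asymp1$ and $|\Phi'|\asymp1$ on $I$. The children of $D$ have both sides $\asymp\varrho\le C\Lambda^{-\ell}$. They lie within $C\varrho$ of the graph of $\Phi$, because $|x_i-y_i|\le1$ at each point of the class. Moreover $\ln|\Phi'|=\Delta_i+$ const, where
\[
\Delta_l=\ln J_{ln}(x)-\ln J_{ln}(y),\quad\text{with matching } y_l=x_l .
\]
For $i\le l\le j-C$, (\ref{match}) and (\ref{sep}) also hold with this matching. We need two properties of these functions:
\begin{gather}
d\Delta_l/dx_j=\Gamma_l\,\cA_{lj}(x)+O(1),\qquad|\Gamma_l|\asymp1,\label{slope}\\
|\Delta_i-\Delta_l|\le C/J_{lj}.\label{trunc}
\end{gather}

For (\ref{slope}), write $\ln J_{ln}=\ln J_{lj}+\ln(J_{ln}/J_{lj})$. By (\ref{local}), the $x_m$ derivative of the second term is $O(J_{mj}^{-2})$ for $m<j$ and $O(1)$ for $m\ge j$. In these two ranges $dx_m/dx_j$ is $O(J_{mj})$ and $O(\Lambda^{j-m})$ respectively. So this term contributes $O(1)$, and the same holds for $y$. The first term is a function of $z=x_l=y_l$ and of $\zeta=x_j$ or $y_j$, with bounded $\zeta$ derivative. By (\ref{cocycle}), what remains is
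\[
\sigma_l\frac{dx_l}{dx_j}\int_{y_j}^{x_j}\frac{\cA_{lj}(z,\zeta)}{J_{lj}(z,\zeta)}\,d\zeta .
\]
On the range of integration $J_{lj}\asymp|dx_l/dx_j|$, and $\cA_{lj}$ varies by $O(1)$ because of (\ref{add}). With (\ref{sep}) this proves (\ref{slope}).

For (\ref{trunc}), the two matched orbits $y$ differ by $O(1/J_{lj})$ at time $l$ and agree at time $n$. Their values of $\ln J_{ln}$ therefore differ by $O(1/J_{lj})$. It remains to compare $\ln(J_{in}/J_{ln})$ on $x$ and $y$. By the time reverse of (\ref{local}), its $x_m$ derivative is $O(1)$ for $m\le l$ and $O(J_{lm}^{-2})$ for $m>l$. Multiplying by the bounds on $d_m$ and summing over $m$ gives $O(1/J_{lj})$ again.

We can now show that the slope of $\Phi$ does not concentrate near any value. With $\tau=\varrho^{1/3}$, and for every real $\Delta_0$, the set $X=\{s\in I:|\Delta_i-\Delta_0|\le C\tau\}$ has measure
\begin{equation}\label{nc}
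|X|\le C^{1+h'}e^{-c\ell}.
\end{equation}
Call an interval an $l$-cell if $x_l$ varies on it by an amount between $1$ and $2$. Its length is $\asymp1/J_{lj}$. We use only the levels $j-c\ell\le l\le j-C$, with $c$ so small that these lengths exceed $C\tau$.

Take a large constant $A$ and an orbit segment of the map without kicks on which $|\cA|\ge4A$. Fix $\delta_0$ so that $|\cA|\ge3A$ persists when the final phase point and the kicks are changed by at most $\delta_0$. Consider an $l$-cell, and suppose that no kick in $[l-m_0,l]$ is large, where $m_0$ is a large constant.

A bounded number of steps before time $l$, the middle third of the cell forms a long decreasing curve. A segment of length $\delta_0$ through the final phase point of the chosen orbit, with its first coordinate fixed, becomes a long increasing curve after a bounded number of steps forward. Both slopes are $\asymp1$ in modulus, so the two curves cross after a lattice translation. Thus some orbit in the middle third has $|\cA_{l''l'}|\ge3A$, with $l''<l'\le l-C$ and $l-l''$ bounded.

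By (\ref{add}), this orbit has $|\cA_{mj}|\ge A$ for $m=l'$ or $m=l''$. On the $m$-cell centered on it, $\cA_{mj}$ varies by $O(1)$. By (\ref{slope}), $\Delta_m$ is monotone there, with slope at least $cA$ in modulus. By (\ref{trunc}), $\Delta_i-\Delta_m$ is at most of the order of the length of this cell. We fix $A$ so large that $X$ must miss a subinterval with one third of that length. For $m_0$ large, $x_{l-m_0}$ varies by more than $4$ on this subinterval.

Any division of the $l$-cell into $(l-m_0)$-cells therefore contains one that misses $X$. By bounded distortion it takes up a fixed fraction of the $l$-cell. We repeat this on the surviving cells through $c\ell/m_0$ levels, of which at most $2h'$ are spoiled by large kicks. This proves (\ref{nc}).

Finally we deduce (\ref{step}). Each column of the grid contains $O(1)$ children of $D$. So $\cE(Y_D)$ is at most a constant times the number of triples $s_1,s_2,s_3\in I\cap\varrho\mathbb Z$ with $s_4=s_1+s_2-s_3\in I$ and
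\[
|\Phi(s_1)+\Phi(s_2)-\Phi(s_3)-\Phi(s_4)|\le C\varrho .
\]
At fixed $s_1,s_3$, the $s_2$ derivative of the combination inside the modulus is $\Phi'(s_2)-\Phi'(s_4)$. By (\ref{slope}) and (\ref{add}) it has Lipschitz constant $C\ell$. By (\ref{nc}), it is smaller than $\tau$ in modulus for at most $C^{1+h'}e^{-c\ell}\varrho^{-3}$ triples. The other values of $s_2$ lie in $O(\ell/\tau)$ intervals on which it exceeds $\tau/2$, and each such interval contains $O(1/\tau)$ solutions. They contribute $O(\ell\tau^{-2}\varrho^{-2})=O(\ell\tau\varrho^{-3})$ triples. Since $\tau\le C\Lambda^{-\ell/3}$, this gives (\ref{step}) and completes the proof of (\ref{main}).

As a first application consider the linear entropy $S_n=-\ln\tr\rho_n^2$. As in \cite{gss}, the uniform density is subtracted from the initial state, and $n$ again counts full steps. For every nonuniform initial state and all $n\ge K\ln N$,
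\begin{equation}
2c\min(1,\gamma)\,n\le S_n-S_0\le4\gamma n .
\end{equation}
For $\epsilon N\le1$ the asymptotic slope is thus of the golden rule order $\epsilon^2N^2$, and no state decays at a rate of lower order. This concerns the kernel (\ref{noise}); numerical work shows that the weak noise behavior of the purity depends on the choice of kernel \cite{casabone}. For $\epsilon N\ge1$ the slope is bounded below by a constant. The trace norm is at most $\sqrt N$ times the Hilbert-Schmidt norm, so every state is then within $1/N$ of the uniform one in trace norm after $O(\ln N)$ steps.

The same bound controls the Loschmidt echo $M_n=\tr(\rho_n\rho'_n)$ of two maps that satisfy our hypothesis. By the Schwarz inequality, $|M_n|\le e^{-(c+c')\min(1,\gamma)n}$ beyond a logarithmic time, where $c$ and $c'$ are the constants of the two maps.

Our analysis locates the return to unitarity observed in \cite{gss} at $\epsilon\sim1/N$. Random displacements by about one grid spacing per step are enough to keep the gap open, provided the map is nonlinear. We have determined the order of the gap and not its limit. The constants are not explicit, and we do not claim that $\lambda_1$ equals a Ruelle-Pollicott resonance when $\epsilon N$ is bounded. For small $\epsilon N$ this is excluded by (\ref{gap}). Finding the crossover function, and extending the argument beyond maps made of two shears, remain open problems.

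\end{document}
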